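# Ring Exchange Rules Out Charge l-bits in the Two-dimensional Quasi-periodic Fermi-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-periodic systems are the leading candidates for many-body localization (MBL) in two dimensions. For the quasi-periodic Fermi-Hubbard model, an optical lattice experiment and a variational quantum circuit calculation both place a transition near $\Delta=9J$. However, it has remained open whether the local integrals of motion (l-bits) approximated by such circuits exist. In this work, we prove that for generic parameters the model has no charge l-bit at any disorder strength, however slowly its tails are allowed to decay. We then determine what replaces the l-bits at strong disorder. At every filling and uniformly in the system size, site charges stay frozen for a time of order $\Delta^4$ and no longer. A circuit of fixed depth attains the corresponding commutator $\Delta^{-4}$, and no weakly dressed charge does better at any depth. Finally, we prove that the striped density wave used in the experiment survives up to times $\Delta^{5-o(1)}$, so that it misses the breakdown of site-charge conservation.

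---

*Introduction.* — A many-body localized system retains memory of its initial state because it has an extensive set of local integrals of motion, or l-bits [1]. In two dimensions, rare regions of weak disorder are expected to destroy this structure [2]. Quasi-periodic potentials have no such regions. Analytical arguments [3,4], numerics [5] and experiments [6,7] accordingly suggest that they can support MBL beyond one dimension.

The central example is the Fermi-Hubbard experiment of Bordia *et al.* [6], in which a striped charge-density-wave stopped relaxing above $\Delta\approx9J$. Li, Chan and Wahl [8] optimized approximate l-bits for this model using two-layer fermionic circuits. They obtained a filling-dependent transition line, with $\Delta_c\approx 8.3J$ at the experimental filling. They left open whether the regime above this line is stable.

In this work, we answer the question of whether these l-bits exist, and we find the optimal accuracy of their approximate versions. The mechanism is the separability of the potential. Bordia *et al.* already remarked that separability makes certain correlated hops resonant, and they listed plaquette resonances as a subject for future study [6]. Spreading of two interacting particles in such a potential was seen numerically close to the single-particle transition [9]. Our contribution is to turn the resonance into theorems valid at arbitrarily strong disorder.

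Earlier general results do not settle the question. Spin rotation symmetry forbids a complete set of l-bits [10], but it leaves room for localized charges [11]. The absence of local conserved quantities in the two-dimensional Hubbard model has been proved for the clean system and densities of finite range [12]. The superpolynomial slowdown proved in any dimension in Ref. [13] requires a non-resonance condition, which the present potential violates.

*Formalism.* — We call an operator on the infinite lattice *quasi-local* if it is a norm limit of polynomials in the fermionic operators. No decay rate is assumed. It is *conserved* if it commutes with $e^{-iHt}$ for all $t$. A *charge l-bit* is a conserved quasi-local operator of the form $Un_{i,\mu}U^\dagger$ or $Un_iU^\dagger$. Here $n_i=n_{i,\uparrow}+n_{i,\downarrow}$, and $U$ is any unitary that conserves particle number, as the circuits of Ref. [8] do.

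To resolve the filling $\nu\in(0,2)$, we use an $N\times N$ lattice with open boundaries and $N\ge2$. Let $\rho_\nu$ be the infinite-temperature state in which each mode is occupied independently with probability $\nu/2$. For number-conserving operators, set
$$(A,B)=\operatorname{Tr}(\rho_\nu A^\dagger B),\qquad \|A\|_\nu^2=(A,A).$$
At $\nu=1$ this is the norm in the cost function of Ref. [8]. The operator norm is written $\|\cdot\|$.

A density pattern is a real function $g$ with $\sum_ig_i^2=1$. Its memory is
$$C_g(t)=\frac{(A_g,A_g(t))}{(A_g,A_g)},\qquad A_g=\sum_ig_i(n_i-\nu).\tag{1}$$
This can be measured by starting from random Fock states. For the plaquette $p$ with lower left corner $(x,y)$, define
$$\Box_pg=g_{x,y}+g_{x+1,y+1}-g_{x+1,y}-g_{x,y+1},\qquad \kappa=\frac1{16}\sum_p(\Box_pg)^2\le1.\tag{2}$$
A single site has $\kappa\ge1/16$, a checkerboard has $\kappa=(1-1/N)^2$, and stripes have $\kappa=0$.

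*Model and analytical approach.* — The Hamiltonian of Refs. [6,8] is $H=T+VD+\Delta W$, with
$$T=-J\sum_{\langle i,j\rangle,\mu}(c^\dagger_{i,\mu}c_{j,\mu}+\mathrm{h.c.}),\qquad D=\sum_in_{i,\uparrow}n_{i,\downarrow},\qquad W=\sum_iw_in_i.\tag{3}$$
The potential is $w_{x,y}=u_x+v_y$, where $u_x=\cos2\pi(\beta_xx+\theta_x)$ and $v_y=\cos2\pi(\beta_yy+\theta_y)$. Probabilities and expectations $\mathbb E$ refer to independent uniform phases $\theta_x,\theta_y$. Every rectangle satisfies
$$w_{x,y}+w_{x',y'}=w_{x,y'}+w_{x',y}.\tag{4}$$
Moving two particles from one diagonal to the other, a ring exchange, therefore costs no potential energy.

We treat this process exactly for two particles, and by a controlled expansion in $1/\Delta$ at finite filling. The expansion to order $r$ uses the following condition.

**(F$_r$)** Neither $e^{2\pi i\beta_x}$ nor $e^{2\pi i\beta_y}$ is a root of a nonzero integer polynomial of degree less than $r$.

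It holds for all $r$ when both frequencies avoid a countable set. The values $\beta_x=0.721$ and $\beta_y=0.693$ used in Ref. [8] give primitive 1000th roots of unity. These have degree 400, so (F$_{400}$) holds.

*Results.* — Our first result involves no small parameter.

**Theorem 1 (no charge l-bits).** *Let $\beta_x,\beta_y$ be Diophantine, $J>0$ and $\Delta\ge0$. For almost all phases there is a countable set of interaction strengths outside of which the following holds on $\mathbb Z^2$. Every conserved quasi-local operator $A$ satisfies*
$$\langle\phi|A|\phi\rangle=\langle0|A|0\rangle\tag{5}$$
*for all normalized one-particle states $\phi$, where $|0\rangle$ is the vacuum. In particular, no charge l-bit exists, and $\|A-n_i\|\ge1/2$ for all sites $i$.*

The reason is that exchanging only the $y$ coordinates of two particles is an exact symmetry. Singlets that are odd under this exchange never meet, while even ones interact. We show that the two sectors have no eigenvalue in common. Hence, for $\Delta>2J$, a singlet prepared on one diagonal of a rectangle is found equally often on the other diagonal in the long-time average, whatever the size of the rectangle. An arbitrarily distant particle can thus remove the charge that an l-bit would have to protect.

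We now turn to finite filling and set $J=1$. The constants $c,C>0$ may depend on $V$, $\nu$, the frequencies, and the fixed tolerances and exponents in each statement. They never depend on $N$, $\Delta$, $t$ or $g$. Every $V\neq0$ is allowed, including the experimental value $V=5J$.

**Theorem 2 (sharp memory time).** *Assume (F$_5$), $V\ne0$ and $0<\nu<2$.*

*(a) For $\Delta\ge1$ and $0\le t\le\Delta^4$,*
$$\mathbb E\,[1-C_g(t)]\le C\left[(t/\Delta^4)^{1/10}+\Delta^{-1/4}\right].\tag{6}$$

*(b) For every $\eta>0$ there is $c>0$ such that, if $\kappa>0$ and $\Delta\ge1/(c\sqrt\kappa)$, then with probability at least $1-\eta$,*
$$\frac1t\int_0^tC_g(s)\,ds\le1-c\kappa\qquad\text{for all }t\ge\frac{\Delta^4}{c\sqrt\kappa}.\tag{7}$$

The loss $c\kappa$ does not shrink as $\Delta\to\infty$. It is caused by singlets rotating on single plaquettes, with amplitude
$$\frac{8VJ^4}{\Delta^4\,(u_{x+1}-u_x)^2\,(v_{y+1}-v_y)^2}.\tag{8}$$
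Fix a sufficiently small tolerance, and consider the disorder strength above which a site charge is remembered to within that tolerance up to time $t$. By Theorem 2, it grows as $t^{1/4}$ at every filling, rather than approaching a finite line $\Delta_c(\nu)$.

The same estimates determine the best accuracy a circuit can reach.

**Corollary (optimal circuits).** *Under the assumptions of Theorem 2, fix $\eta>0$ and let $\Delta\ge C$. For each site $i$, the following hold with probability at least $1-\eta$.*

*(a) Every number-conserving operator $\tau$ with $\|\tau-n_i\|_\nu\le c$, of any range, has $\|[H,\tau]\|_\nu\ge c\Delta^{-4}$.*

*(b) A number-conserving circuit $\tilde U$ of fixed depth and gate size, the same for all $i$, gives $\tilde\tau_i=\tilde Un_i\tilde U^\dagger$ with $\|\tilde\tau_i-n_i\|\le C/\Delta$ and $\|[H,\tilde\tau_i]\|\le C\Delta^{-4}$.*

*(c) In any joint eigenbasis of $H$ and the particle number, the variance of $n_i$ and the on-site entanglement entropy, averaged with the weights of $\rho_\nu$, are at least $c$.*

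The approximate eigenstates given by the circuit in (b) have charge variance $O(\Delta^{-2})$. By (c), they do not approach the exact eigenstates even in this local observable.

Ring exchange conserves the charge of every row and column [14]. These emergent conservation laws protect precisely the pattern used in the experiment.

**Theorem 3 (stripes live longer).** *Assume (F$_r$) with $r\ge5$, and let $\gamma<5r/(r+1)$. The column charges $Q_x=\sum_yn_{x,y}$ satisfy*
$$\mathbb E\sup_{0\le t\le\Delta^\gamma}\frac1{N^2}\sum_x\|Q_x(t)-Q_x\|\le C\Delta^{-c}.\tag{9}$$

This is a bound in operator norm. It therefore controls the stripe imbalance for every initial state of nonzero filling, including the experimental one. Any $\gamma<5$ is allowed for generic frequencies, and $\gamma=4.98$ for those of Ref. [8]. In the window $\Delta^4\ll t\le\Delta^\gamma$, the stripe imbalance is asymptotically unchanged, although site charges and checkerboards have already lost a finite part of their memory.

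*Conclusions.* — We proved that, for generic parameters, the separable quasi-periodic Fermi-Hubbard model has no l-bit phase at any disorder strength. At all fillings, we obtained the exact exponent of the time over which site charges are frozen, together with circuits that attain it. Comparing checkerboard and striped initial states would test these predictions.

Our results have limits. The constants in Theorems 2 and 3 are not optimized. They give no new numerical value for the crossover seen over about a hundred tunneling times [6,8], and they do not conflict with it. We cannot decide whether a prescribed $V$ lies in the countable exceptional set of Theorem 1. We also do not prove thermalization, since Eq. (7) allows part of the memory to survive. Finally, a non-separable potential breaks Eq. (4), which makes such potentials the natural setting for testing the stability arguments of Refs. [3,4].

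**References**

[1] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[2] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[3] U. Agrawal, R. Vasseur, and S. Gopalakrishnan, Phys. Rev. B **106**, 094206 (2022).

[4] P. J. D. Crowley and A. Chandran, arXiv:2204.09688.

[5] A. Štrkalj, E. V. H. Doggen, and C. Castelnovo, arXiv:2204.05198.

[6] P. Bordia *et al.*, Phys. Rev. X **7**, 041047 (2017), arXiv:1704.03063.

[7] J. Hur *et al.*, arXiv:2508.20699.

[8] J. Li, A. Chan, and T. B. Wahl, arXiv:2108.08268.

[9] K. M. Frahm and D. L. Shepelyansky, arXiv:1510.01104.

[10] A. C. Potter and R. Vasseur, Phys. Rev. B **94**, 224206 (2016).

[11] P. Prelovšek, O. S. Barišić, and M. Žnidarič, Phys. Rev. B **94**, 241104(R) (2016).

[12] M. Futami, arXiv:2507.20106.

[13] B. T. McDonough, M. Lemm, and A. Lucas, arXiv:2510.11831.

[14] A. Paramekanti, L. Balents, and M. P. A. Fisher, Phys. Rev. B **66**, 054526 (2002); J. Iaconis, S. Vijay, and R. Nandkishore, arXiv:1907.10629.

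[15] F. Delyon, J. Phys. A **20**, L21 (1987); S. Jitomirskaya, Adv. Math. **392**, 107997 (2021).

[16] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[17] S. Jitomirskaya and I. Kachkovskiy, arXiv:1505.07149, Secs. 3–5.

[18] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[19] A. Avila and D. Damanik, Invent. Math. **172**, 439 (2008).

[20] A. Eremenko and P. Yuditskii, *Comb functions*, Contemp. Math. **578**, 99 (2012).

[21] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998), Ch. III.

[22] W. F. Donoghue, Commun. Pure Appl. Math. **18**, 559 (1965).

[23] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).

---

# Supplemental Material

## 1. Two-particle energies of the Aubry-André chain

Here we show that the $x$ and $y$ directions have no accidental resonances with each other. Let $h$ act on $\ell^2(\mathbb Z)$, with hopping $-J$ and potential $\Delta\cos2\pi(\beta x+\theta)$, where $\beta$ is Diophantine. Let $\mathcal N$ be its integrated density of states. We use three known results.

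1. For $\Delta\le2J$ and almost every $\theta$, $h$ has no eigenvalues [15].
2. For $\Delta>2J$ and almost every $\theta$, $h$ has a complete set of eigenvectors [16]. The eigenvalues are $E(\theta+j\beta)$, $j\in\mathbb Z$, where $E(\theta)$ is defined almost everywhere by $1-\mathcal N(E(\theta))=2\operatorname{dist}(\theta,\mathbb Z)$ [17].
3. For $\Delta>2J$, the Lyapunov exponent is continuous and equals $\ln(\Delta/2J)$ on the spectrum [18], and $\mathcal N$ is absolutely continuous [19].

**Lemma 1.** *Let $\Delta>2J$, $j_1,\dots,j_4\in\mathbb Z$ and $\omega\ne0$. For almost every $\theta$,*
$$E(\theta+j_1\beta)+E(\theta+j_2\beta)-E(\theta+j_3\beta)-E(\theta+j_4\beta)\ne\omega.$$

*Proof.* We realize $E$ as the boundary value of an analytic function. For $\operatorname{Im}z>0$, put
$$\zeta(z)=i\int\ln\frac{2(z-E')}{\Delta}\,d\mathcal N(E').$$
By the Thouless formula and fact 3, $\zeta$ extends continuously to the real axis, with $\zeta(E)=-\pi(1-\mathcal N(E))$ on the spectrum. It is the Marchenko-Ostrovskii comb map of the spectrum [20]. That is, it maps the upper half-plane conformally onto the half-strip $-\pi<\operatorname{Re}\zeta<0$, $\operatorname{Im}\zeta>0$, minus vertical slits of bounded height standing on the real axis.

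The inverse map $\mathcal E$ is real on the two sides of the strip. By reflection, it extends to a $2\pi$-periodic analytic function on the slit upper half-plane, bounded on bounded sets. Since $\int E'd\mathcal N(E')=0$,
$$\mathcal E(\zeta)=\tfrac\Delta2e^{-i\zeta}+o(1)\qquad(\operatorname{Im}\zeta\to\infty).\tag{S1}$$

Next we examine the boundary values. The derivative $\zeta'$ is a constant multiple of a Herglotz function. It therefore has a finite nonzero nontangential limit at almost every real point. Because $\mathcal N$ maps null sets to null sets, this applies at $E=E(\theta)$ for almost every $\theta$. At such a point,
$$\zeta(z)-\zeta(E)=(z-E)\,[\zeta'(E)+o(1)]$$
nontangentially, and $\operatorname{Im}\zeta>0$ forces $\zeta'(E)>0$. By Rouché's theorem, the domain of $\mathcal E$ contains a small truncated vertical cone of opening $\pi/2$ with tip $2\pi\theta$, and $\mathcal E\to E(\theta)$ within this cone.

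Now consider
$$F(\zeta)=\mathcal E(\zeta+2\pi j_1\beta)+\mathcal E(\zeta+2\pi j_2\beta)-\mathcal E(\zeta+2\pi j_3\beta)-\mathcal E(\zeta+2\pi j_4\beta)-\omega.$$
Its domain is connected, since any point can be moved vertically above all slits. Suppose the lemma fails. Then $F\to0$ in cones whose tips form a set of positive measure. Choose a compact subset of positive measure and small diameter on which the cones have a common height. Their union is a Lipschitz domain on which $F$ is bounded. The Luzin-Privalov uniqueness theorem [21] gives $F=0$ there, and hence everywhere.

By Eq. (S1), however, $F=\mathrm{const}\cdot e^{-i\zeta}-\omega+o(1)$. This forces $\omega=0$, a contradiction. ∎

Let $\Sigma_x$ be the countable set of sums of two eigenvalues of the chain $h_x$, and define $\Sigma_y$ likewise. For fixed $\theta_y$, apply Lemma 1 to each nonzero element of $\Sigma_y-\Sigma_y$. Fubini's theorem then shows that, for almost all phases,
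$$\text{each }E\in\Sigma:=\Sigma_x+\Sigma_y\text{ is uniquely of the form }e+f,\quad e\in\Sigma_x,\ f\in\Sigma_y.\tag{S2}$$

## 2. Absence of charge l-bits

In this section we prove Theorem 1.

### 2.1. The coordinate-exchange symmetry

Assume $\Delta>2J$, and fix phases for which fact 2 and Eq. (S2) hold. On two-particle wave functions, let $P_x$, $P_y$ and $P_s$ exchange the $x$ coordinates, the $y$ coordinates and the spins. Fermi statistics means $P_xP_yP_s=-1$.

The two-particle Hamiltonian is $H_2=H_0+VD$, where $D$ projects onto $x_1=x_2$, $y_1=y_2$. Both terms commute with
$$\Pi=\tfrac14(1+P_x)(1+P_y),$$
and $D=D\Pi$. On the range of $1-\Pi$, we therefore have $H_2=H_0$. This operator has a complete set of eigenvectors with eigenvalues in $\Sigma$.

**Lemma 2.** *For all but countably many $V$, $H_2$ has no eigenvector in the range of $\Pi$ with eigenvalue in $\Sigma$.*

*Proof.* Fix $E=e+f\in\Sigma$, and suppose $H_2\psi=E\psi$ with $\Pi\psi=\psi\ne0$.

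We first show that $D\psi\ne0$. Otherwise $H_0\psi=E\psi$. By Eq. (S2), the spatial part of $\psi$ then lies in $\mathcal X_e\otimes\mathcal Y_f$. Here $\mathcal X_e$ is the space of symmetric eigenfunctions of $h_x\otimes1+1\otimes h_x$ with eigenvalue $e$, and $\mathcal Y_f$ is defined likewise.

Restriction to the diagonal is injective on $\mathcal X_e$. To see this, let $\xi\in\mathcal X_e$, write $\xi_d(x)=\xi(x,x+d)$, and suppose $\xi_0=\dots=\xi_d=0$. The eigenvalue equation at $(x,x+d)$ reduces to
$$\xi_{d+1}(x)+\xi_{d+1}(x-1)=0,$$
where for $d=0$ we use the symmetry of $\xi$. Square summability gives $\xi_{d+1}=0$. By induction, $\xi_0=0$ implies $\xi=0$. The same holds on $\mathcal Y_f$. A tensor product of bounded injective Hilbert space operators is injective, so $D\psi=0$ would imply $\psi=0$.

We conclude with an orthogonality argument familiar from rank-one perturbation theory [22]. Let $\psi$ and $\psi'$ be such eigenvectors with the same $E$ and with couplings $V\ne V'$. Subtracting their eigenvalue equations gives
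$$(V-V')\langle D\psi,D\psi'\rangle=0.$$
A separable Hilbert space contains only countably many mutually orthogonal nonzero vectors. Each $E$ thus excludes countably many $V$, and $\Sigma$ is countable. ∎

For the remaining $V$, $1-\Pi$ is the spectral projection of $H_2$ onto $\Sigma$. Consequently, *every bounded operator that commutes with $H_2$ commutes with $\Pi$.*

This also proves the dynamical statement following Theorem 1. For a singlet, write $\psi=\psi_++\psi_-$ with $\psi_+=\Pi\psi$, so that $P_y\psi_\pm=\pm\psi_\pm$. The probabilities of a configuration and of its $P_y$ image differ by $4\operatorname{Re}\overline{\psi_+}\psi_-$. As functions of time, the two amplitudes are Fourier transforms of finite measures with no common atom. Their product therefore has zero long-time average.

### 2.2. Conserved quasi-local operators

Let $A$ be conserved and quasi-local. Subtract a constant so that $\langle0|A|0\rangle=0$. Let $a$ and $A_2$ be the compressions of $A$ to one and two particles. They commute with the respective Hamiltonians. Put $\hat a=a\otimes1+1\otimes a$.

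For a polynomial in the fermionic operators with zero vacuum expectation, normal ordering shows that $a$ and $A_2-\hat a$ have finite rank. Taking norm limits, both are compact for our $A$. We must show that $a=0$.

If $\Delta\le2J$, the one-particle Hamiltonian has no eigenvalues, because the spectral measures of product vectors are convolutions of continuous measures. If $a\ne0$, then $a^\dagger a$ has a nonzero finite-dimensional eigenspace. This space is invariant under the Hamiltonian and so contains an eigenvector. Hence $a=0$.

If $\Delta>2J$, Sec. 2.1 gives $[\Pi,A_2]=0$, so $[\Pi,\hat a]$ is compact. Take any normalized product vector $\phi=\phi^x\otimes\phi^y\otimes s$. Let $\phi_j$ describe a particle at site $(j,j)$ with spin orthogonal to $s$, and set
$$\psi_j=(\phi\otimes\phi_j-\phi_j\otimes\phi)/\sqrt2.$$
As $j\to\infty$, $\psi_j$ tends weakly to zero. In $P_x\psi_j$ and $P_y\psi_j$, *each* particle has one coordinate equal to $j$. Compactness of $a$ thus gives
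$$\|\hat a^\dagger P_x\psi_j\|\to0,\qquad\|\hat a^\dagger P_y\psi_j\|\to0.$$
Using $\Pi P_x=\Pi$ and $\Pi=(1+P_x+P_y-P_s)/4$, we obtain
$$0=\lim_j\langle P_x\psi_j,[\Pi,\hat a]\psi_j\rangle=\lim_j\langle\Pi\psi_j,\hat a\psi_j\rangle=\tfrac14\lim_j\langle(1-P_s)\psi_j,\hat a\psi_j\rangle=\tfrac14\langle\phi,a\phi\rangle.$$
The $P_s$ term vanishes in the limit because the distant particle has orthogonal spins in the bra and the ket. Polarization in each of the three factors of $\phi$ gives $a=0$, which is Eq. (5).

The operators $n_i$, $Un_iU^\dagger$ and $Un_{i,\mu}U^\dagger$ have expectation 0 in the vacuum and 1 in some one-particle state. The remaining claims of Theorem 1 follow. ∎

## 3. Normal form at strong disorder

From now on the lattice is finite, $J=1$, $\lambda=1/\Delta\le1$, and (F$_r$) holds with $r\ge5$. We write $H=\Delta(W+\lambda H')$ with $H'=T+VD$. We use a finite-order local normal form, as in work on asymptotic localization [23], but keep the resonances (4).

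### 3.1. Words and small denominators

A *letter* is a directed hop $-\sum_\mu c^\dagger_{j,\mu}c_{i,\mu}$ or an interaction $Vn_{i,\uparrow}n_{i,\downarrow}$. A *word* of length $k$ is an iterated commutator of $k$ letters whose supports are connected through overlaps. All other iterated commutators vanish, since letters have even fermion parity. In particular, the bonds used by a word form a connected graph.

A word $X$ has a definite charge transfer $m$, given by $[n_i,X]=m_iX$. Thus $[W,X]=\omega(X)X$ with $\omega(X)=\sum_im_iw_i$. We call $X$ *balanced* if all row and column sums of $m$ vanish. Equivalently, the net numbers of hops $a_x$ from column $x$ to $x+1$, and $b_y$ from row $y$ to $y+1$, are all zero.

Fix a large radius depending only on $r$. Let $d_i$ be the minimum of 1 and of $|\omega(X)|$ over unbalanced words of length at most $r$ within this radius of $i$.

**Lemma 3.** *For every $\epsilon>0$, $\operatorname{Prob}(d_i<\delta)\le C_\epsilon\delta^{1-\epsilon}$.*

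*Proof.* With $z_1=e^{2\pi i\beta_x}$ and $z_2=e^{2\pi i\beta_y}$,
$$\omega(X)=\operatorname{Re}\Big[e^{2\pi i\theta_x}(z_1-1)\sum_xa_xz_1^x+e^{2\pi i\theta_y}(z_2-1)\sum_yb_yz_2^y\Big].$$
Each sum involves at most $r$ consecutive powers. By (F$_r$), at least one of the two amplitudes is nonzero. Their moduli belong to a finite list independent of position.

If only one is nonzero, $\operatorname{Prob}(|\omega|<\delta)\le C\delta$. Otherwise the density of $\omega$ is a convolution of two arcsine densities, each of which lies in $L^q$ for all $q<2$. By Young's inequality it lies in every $L^s$ with $s<\infty$, and Hölder's inequality gives the bound. Only boundedly many words enter $d_i$. ∎

### 3.2. Dressed operators

We construct $S=\sum_{k=1}^r\lambda^kS_k$ and $Z=W+\sum_{k=1}^r\lambda^kZ_k$ such that
$$e^{S}(W+\lambda H')e^{-S}=Z\pmod{\lambda^{r+1}}.\tag{S3}$$
The coefficient of $\lambda^k$ on the left is $[S_k,W]+\sum_Xc_XX$. The sum runs over words of length $k$ and is fixed by the earlier steps. We choose
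$$Z_k=\sum_{X\text{ balanced}}c_XX,\qquad S_k=\sum_{X\text{ unbalanced}}\frac{c_X}{\omega(X)}X.$$
These operations are the projection onto operators conserving all row and column charges, and the inversion of $[W,\cdot]$ on the remainder. Hence $Z_k$ is Hermitian and $S_k$ is anti-Hermitian.

By induction, each $c_X$ is a bounded linear combination of products of $k-1$ inverse frequencies of subwords. Near site $i$, the coefficients of $Z_k$ and $S_k$ are therefore bounded by $Cd_i^{1-k}$ and $Cd_i^{-k}$, respectively.

For a number-conserving operator $O$, define
$$\tilde O=\{e^{-S}Oe^S\}_r=\sum_{k=0}^r\lambda^kO_k,$$
where $\{\cdot\}_r$ denotes truncation after order $\lambda^r$. Comparing coefficients in Eq. (S3) gives the exact identity
$$[H,\tilde O]=\Delta\{e^{-S}[Z,O]e^S\}_r+\lambda^r[H',O_r].\tag{S4}$$
If $O$ is supported within distance 3 of $i$, then $O_k$ is supported within a bounded distance of $i$, and $\|O_k\|\le Cd_i^{-k}\|O\|$.

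### 3.3. The first five orders

For the plaquette $p$ at $(x,y)$, let $|p_+\rangle$ be the singlet on the sites $(x,y)$ and $(x+1,y+1)$. Let $|p_-\rangle=P_y|p_+\rangle$ be the singlet on the other diagonal.

**Lemma 4.** *(i) Each of $Z_1,\dots,Z_4$ is a sum of a separable on-site potential and of terms supported on one site or one bond. The latter terms commute with all $n_i$ and vanish on states with at most one particle on their support.*

*(ii) Every word in $Z_5$ with $m\ne0$ is supported on one plaquette and changes the charge at all four corners.*

*(iii) In the two-particle sector,*
$$K_p:=\langle p_-|Z_5|p_+\rangle=\frac{8V}{(u_{x+1}-u_x)^2(v_{y+1}-v_y)^2}.$$

*Proof.* (i) The words without interaction letters sum to the normal form $S^0,Z^0$ at $V=0$. There the recursion involves only one-body operators, and the $x$ and $y$ parts of the Hamiltonian commute. By induction, $S^0$ is a sum of generators for the two chains, and $Z^0$ is a separable on-site potential.

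Any other word of length at most four has at most three hops. If it is balanced, it has zero or two. Two hops must cross the same gap between columns or rows in opposite directions, and they must share a site. They therefore lie on the same bond, so $m=0$. All letters preserve the particle number on the support, and the interaction letter vanishes when that number is at most one. Hence so does the word.

(ii) By the same count, a balanced word of length five with $m\ne0$ has four hops and one interaction. If all hops were parallel, they would lie in a single row or column, and balance would give $m=0$. Thus two hops cross one gap between columns, and two cross one gap between rows. Connectedness confines the word to these two columns and two rows. A nonzero $m$ on a plaquette with vanishing row and column sums is nonzero at every corner.

(iii) By (ii), only the part of $Z$ linear in $V$ contributes. Differentiating Eq. (S3) at $V=0$ shows that this part equals
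$$V\big(\lambda e^{S^0}De^{-S^0}+[M,Z^0]\big)\pmod{\lambda^6},\qquad M=(\partial_Ve^S)e^{-S}\big|_{V=0}.$$
The states $|p_\pm\rangle$ are degenerate eigenvectors of $Z^0$, so the commutator has no matrix element between them.

The operator $e^{-S^0}$ maps a particle at $(x,y)$ to a real product orbital $\varphi_x\otimes\chi_y$. Therefore
$$\langle p_-|e^{S^0}De^{-S^0}|p_+\rangle=2\sum_j\varphi_x(j)^2\varphi_{x+1}(j)^2\sum_l\chi_y(l)^2\chi_{y+1}(l)^2.$$
We have $\varphi_x(j)=O(\lambda^{|j-x|})$ and $\varphi_x(x)=1+O(\lambda)$. To first order, $\varphi_x(x+1)=-\varphi_{x+1}(x)=\lambda/(u_{x+1}-u_x)$. The first sum is thus $2\lambda^2/(u_{x+1}-u_x)^2+O(\lambda^3)$, and the second is analogous. The coefficient of $\lambda^4$ gives $K_p$. ∎

This proves Eq. (8). All $K_p$ have the sign of $V$, and $|K_p|\ge|V|/2$.

## 4. Memory time of density patterns

Here we prove Theorem 2, taking $r=5$. If $O$ commutes with $W,Z_1,\dots,Z_4$, Eq. (S4) becomes
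$$[H,\tilde O]=\lambda^4[Z_5,O]+\lambda^5[H',O_5].\tag{S5}$$

We use two properties of $\rho_\nu$. First, it commutes with all number-conserving operators. Their commutators therefore have zero mean, and $\mathcal L=[H,\cdot]$ is self-adjoint for $(\cdot,\cdot)$. Second, it is a product state. If each $X_i$ is number-conserving, has zero mean, and is supported within a bounded distance of $i$, then
$$\Big\|\sum_iX_i\Big\|_\nu^2\le C\sum_i\|X_i\|^2.\tag{S6}$$
We also note that $\|A_g\|_\nu^2=\nu(2-\nu)/2$.

### 4.1. Persistence of memory

Let $\lambda\le\delta\le1$, and set $A'=\sum_{i:\,d_i\ge\delta}g_i(\tilde n_i-\nu)$. By Lemma 4(i), Eq. (S5) applies to $O=n_i$. Equation (S6) and Lemma 3 give
$$\mathbb E\|A_g-A'\|_\nu^2\le C\big[\delta^{1/2}+(\lambda/\delta)^2\big],\qquad\|\mathcal LA'\|_\nu\le C(\lambda/\delta)^4.$$
Moreover,
$$1-C_g(t)=\frac{\|A_g(t)-A_g\|_\nu^2}{2\|A_g\|_\nu^2},\qquad\|A_g(t)-A_g\|_\nu\le2\|A_g-A'\|_\nu+t\|\mathcal LA'\|_\nu.$$
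It follows that
$$\mathbb E[1-C_g(t)]\le C\big[\delta^{1/2}+(\lambda/\delta)^2+t^2(\lambda/\delta)^8\big].$$
The choice $\delta=\max\{(t\lambda^4)^{1/5},\lambda^{1/2}\}$ gives Eq. (6).

### 4.2. Loss of memory

At finite filling, the interactions in $Z_1,\dots,Z_4$ are much stronger than the ring exchange and can detune it. We avoid this by selecting plaquettes whose neighboring sites are empty.

Let $\Lambda_p$ consist of $p$ and its at most eight adjacent sites. Regard $|p_\pm\rangle$ as states of $\Lambda_p$ with all other sites empty. Define
$$B_p=|p_+\rangle\langle p_-|-|p_-\rangle\langle p_+|,$$
acting as the identity outside $\Lambda_p$.

This operator commutes with every separable potential, by Eq. (4). It also commutes with the site and bond terms of Lemma 4(i), for the following reasons.

- A term that meets $p$ is supported in $\Lambda_p$ and covers at most one of the two particles. Both it and its adjoint annihilate $|p_\pm\rangle$.
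- A term that does not meet $p$ overlaps $B_p$ only through projectors onto empty sites, and it commutes with these.

Hence Eq. (S5) applies to $B_p$.

Next, $[A_g,B_p]=\Box_pg\,(|p_+\rangle\langle p_-|+|p_-\rangle\langle p_+|)$. Cyclicity of the trace gives
$$(A_g,[Z_5,B_p])=\operatorname{Tr}(\rho_\nu Z_5[B_p,A_g])=-2\varpi_pK_p\,\Box_pg.\tag{S7}$$
Here $\varpi_p\ge(\nu/2)^2(1-\nu/2)^{22}$ is the weight of $|p_\pm\rangle$ in $\rho_\nu$. For the last equality, note that a contributing word must change the charge exactly at the four corners of $p$. By Lemma 4(ii) it is supported on $p$, so its matrix element does not depend on the particles elsewhere.

Call $p$ *good* if $d_i\ge\delta$ at its lower left corner. Fix $\delta$ so that this fails with probability at most $\eta/2$. By Markov's inequality, with probability at least $1-\eta$,
$$G^2:=\sum_{p\text{ good}}(\Box_pg)^2\ge\frac12\sum_p(\Box_pg)^2=8\kappa.$$
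On this event, take the test operator $B=\sum_{p\text{ good}}(\Box_pg)\tilde B_p$. Each $\tilde B_p$ has zero mean. Equations (S5)–(S7) yield
$$\|B\|_\nu\le CG,\qquad\|\mathcal LB\|_\nu\le C\lambda^4G,\qquad|(A_g,\mathcal LB)|\ge\lambda^4(c_1G^2-C\lambda G),$$
with $c_1>0$. For $\lambda\le c\sqrt\kappa$, the last bound is at least $c_1\lambda^4G^2/2$.

Let $\mathcal Q$ be the spectral projection of $\mathcal L$ onto $|\omega|>\omega_0$. The Cauchy-Schwarz inequality gives
$$|(A_g,\mathcal LB)|\le\omega_0\|A_g\|_\nu\|B\|_\nu+\|\mathcal QA_g\|_\nu\|\mathcal LB\|_\nu.$$
Choose $\omega_0=c_2\lambda^4\sqrt\kappa$, with $c_2$ so small that the first term is at most $c_1\lambda^4G^2/4$. Then
$$\|\mathcal QA_g\|_\nu\ge c_3\sqrt\kappa.\tag{S8}$$

Finally, let $\sigma$ be the normalized spectral measure of $A_g$ for $\mathcal L$. For $t\ge2/\omega_0$,
$$\frac1t\int_0^tC_g(s)\,ds=\int\frac{\sin\omega t}{\omega t}\,d\sigma(\omega)\le1-\frac12\sigma(|\omega|>\omega_0)\le1-c\kappa.$$
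This is Eq. (7). ∎

## 5. Optimal circuits and exact eigenstates

Here we prove the Corollary. Take $g$ supported on site $i$, so that $\kappa\ge1/16$. Since $\mathcal Q$ annihilates constants, Eq. (S8) gives $\|\mathcal Qn_i\|_\nu\ge c_3/4$, with $\omega_0\ge c_2\lambda^4/4$.

**(a)** For any number-conserving $\tau$,
$$\|\mathcal L\tau\|_\nu\ge\omega_0\|\mathcal Q\tau\|_\nu\ge\omega_0\big(c_3/4-\|\tau-n_i\|_\nu\big).$$

**(b)** We build a circuit that agrees with $e^{-S}$ modulo $\lambda^6$. Start from $U_0=1$, and suppose $U_{k-1}$ agrees with $e^{-S}$ modulo $\lambda^k$. By the Baker-Campbell-Hausdorff formula,
$$U_{k-1}^{-1}e^{-S}=\exp\big(\lambda^kG_k+O(\lambda^{k+1})\big).$$
Here $G_k$ is an anti-Hermitian combination of words of length $k$, with coefficients bounded by $Cd_i^{-k}$ near $i$.

Group these words by their support $Y$, and let $G_{k,Y}$ be the anti-Hermitian part of each group. The gates $\exp(\lambda^kG_{k,Y})$ conserve particle number and act on at most $k+1$ sites. Each overlaps boundedly many others, so they fit into a bounded number of layers. Multiplying $U_{k-1}$ on the right by these layers defines $U_k$. We set $\tilde U=U_5$.

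Only boundedly many gates lie in the causal cone of $n_i$, and we take the radius in the definition of $d_i$ to cover this cone. By Lemma 3, $d_i\ge\delta$ with the required probability for a fixed $\delta$. On this event, Taylor's theorem gives
$$\|\tilde Un_i\tilde U^\dagger-\tilde n_i\|\le C\lambda^6.$$
The difference has bounded support, so its commutator with $H$ is $O(\lambda^5)$. Together with $\|\tilde n_i-n_i\|\le C\lambda$ and Eq. (S5), this proves (b).

**(c)** Let $n_i^{\rm d}$ be the diagonal part of $n_i$ in the eigenbasis. The averaged variance equals $\|n_i-n_i^{\rm d}\|_\nu^2$. Since $\mathcal Qn_i^{\rm d}=0$, it is at least $\|\mathcal Qn_i\|_\nu^2\ge c_3^2/16$.

In each eigenstate, the on-site density matrix commutes with $n_i$. Its entropy is therefore at least the Shannon entropy of $n_i$. If $q$ is the largest probability among the values of $n_i$, this entropy is at least $-\ln q\ge1-q\ge\operatorname{Var}(n_i)/4$. ∎

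## 6. Lifetime of the striped charge-density-wave

Finally, we prove Theorem 3. The idea is that a long segment of a column loses charge by ring exchange only through its ends.

Set $b=(r-4)/(r+1)$, so that $4+b=r(1-b)=5r/(r+1)>\gamma$. Choose $a\in(0,b)$ and $\epsilon\in(0,1)$ with
$$a<b(1-\epsilon),\qquad\gamma<4(1-\epsilon)+a.$$
Let $\ell=\lceil\Delta^a\rceil$. Divide each column into segments $I$ with $\ell\le|I|<2\ell$. If $N<\ell$, take the whole column as a single segment.

Call $I$ *good* if $d_i\ge\Delta^{-b}$ on all its sites and $d_i\ge\Delta^{-\epsilon}$ at its two ends. By Lemma 3,
$$\operatorname{Prob}(I\text{ is not good})\le C\big[\Delta^{a-b(1-\epsilon)}+\Delta^{-\epsilon/2}\big]\le C\Delta^{-c}.$$

Let $I$ be good, and apply Eq. (S4) to $Q_I=\sum_{i\in I}n_i$. This operator commutes with $W,Z_1,\dots,Z_4$. A balanced word commutes with $Q_I$ unless it meets both $I$ and the rest of the same column. Such a word lies within distance $r$ of an end of $I$. The first term in Eq. (S4) therefore has norm at most
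$$C\sum_{k=5}^r\Delta^{-(1-\epsilon)(k-1)}\le C\Delta^{-4(1-\epsilon)},$$
and it vanishes if $I$ is a whole column. The second term has norm at most $C|I|\Delta^{-r(1-b)}$. In addition, $\|\tilde Q_I-Q_I\|\le C|I|\Delta^{-(1-b)}$.

We now use $\|Q_I(t)-Q_I\|\le2\|\tilde Q_I-Q_I\|+t\|[H,\tilde Q_I]\|$. For all $t\le\Delta^\gamma$,
$$\frac{\|Q_I(t)-Q_I\|}{|I|}\le C\big[\Delta^{-(1-b)}+\Delta^{\gamma-4(1-\epsilon)-a}+\Delta^{\gamma-r(1-b)}\big]\le C\Delta^{-c}.$$
The other segments obey the trivial bound $\|Q_I(t)-Q_I\|\le4|I|$. Summing over all segments and taking the expectation gives Eq. (9). ∎
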